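\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Extinction or Gaussian concentration for the infinitesimal model\\ in the regime of small variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a selection--competition equation with sexual reproduction, the infinitesimal model, when the segregational variance $\e^2$ is small. Earlier Gaussian approximations in this regime require an initial population that is already concentrated at scale $\e$. We treat arbitrary initial data with bounded mass and second moment, in any dimension, for any smooth nonnegative mortality rate that exceeds the birth rate at infinity. Up to some time, possibly zero or infinite, the population is negligible in time average. From then on its trait distribution is Gaussian and the mean trait follows the gradient flow of the mortality rate, with errors of order $\e^2$. This order is optimal. The main new step concerns the equation without variance: all its invariant probability measures are carried by monomorphic equilibria.
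\end{abstract}

\noindent{\em 2020 M.S.C.:} 35B40, 35Q92, 92D15, 47G20.

\section{Introduction}

\subsection{Model and question}

We consider, for traits $x\in\R^d$ and constants $r,\kappa>0$, the equation
\begin{equation}\label{main}
\e^2\partial_t n_\e=rT_\e[n_\e]-(m+\kappa\rho_\e)n_\e,\qquad \rho_\e(t)=\int_{\R^d} n_\e(t,dx),\qquad n_\e(0)=n_{\e,0}.
\end{equation}
The measure $n_\e(t)$ describes a population with mortality rate $m(x)$ and uniform competition. Births follow Fisher's infinitesimal model \cite{Fisher,BEV}. Writing $\la\phi,\mu\ra=\int\phi\,d\mu$, we set
\[
T_\e[n]=\frac{B_\e(n,n)}{\la 1,n\ra},\qquad
\la\phi,B_\e(\mu,\nu)\ra=\iiint\phi\Big(\frac{x+x'}2+\xi\Big)\Gamma_\e(d\xi)\mu(dx)\nu(dx'),
\]
where $\Gamma_\e$ is the centered Gaussian law with covariance $\frac{\e^2}2I$. We also set $\Gamma_0=\delta_0$ and $T_\e[0]=0$.

Guerand, Hillairet and Mirrahimi \cite{GHM} analyzed \eqref{main} for $d=1$. They assume that $m$ grows polynomially and that, on an interval around a local minimum, it is uniformly convex and smaller than $r$. The initial mean trait lies in this interval, and a high centered moment, of order $k$, is $O(\e^k)$ initially. They show that $n_\e/\rho_\e$ stays within $O(\e^{1-\delta})$, in the distance $W_1$, of a Gaussian of variance $\e^2$ whose center solves $Z'=-m'(Z)$. They also approximate $\rho_\e$ with the same accuracy.\footnote{Statements and labels quoted from \cite{GHM} are those of the arXiv version of September 2023.}

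This leaves two questions. Does a population that starts spread out, or split between several wells of $m$, also become Gaussian? And what is the true size of the error? We show that it becomes Gaussian unless it collapses, and that the error has order $\e^2$.

\subsection{Assumptions and notations}

We assume that
\begin{itemize}
\item[(A1)] $m\in C^\infty(\R^d)$ and $m\ge0$,
\item[(A2)] $\liminf_{|x|\to\infty}m(x)>r$,
\item[(A3)] $n_{\e,0}$ is a nonzero nonnegative measure and $\la1+|x|^2,n_{\e,0}\ra\le A$, with $A$ independent of $\e$.
\end{itemize}
Assumption (A2) keeps the viable traits $\{m<r\}$ in a bounded set. It is not needed for concentrated data (Theorem \ref{thm:local}).

Let $\mathcal M_+$ be the set of finite nonnegative measures, with the topology of narrow convergence. We denote the total variation norm by $\|\cdot\|$ and the centered Gaussian law with covariance $\e^2I$ by $G_\e$. We set
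\[
q_\e=\frac{n_\e}{\rho_\e},\qquad z_\e=\la x,q_\e\ra,\qquad \rho_*(x)=\frac{r-m(x)}\kappa .
\]
In the fast time $s=t/\e^2$, equation \eqref{main} reads
\begin{equation}\label{fast}
\partial_sn=rT_\e[n]-(m+\kappa\rho)n,
\end{equation}
which also makes sense for $\e=0$. We write $\Phi^\e_sn_0$ for its solution. We call $n_0$ \emph{persistent} if the mass $\rho(s)$ of $\Phi^0_sn_0$ satisfies $\limsup_{S\to\infty}\frac1S\int_0^S\rho>0$.

Finally, a triple $(\cK,k,R)$, with $\cK\subset\R^d$ compact, $k\ge6$ and $R\in[1,\infty]$, is \emph{admissible} if
\begin{equation}\label{adm}
\max_\cK m<r(1-2^{1-k}),\qquad m(z+y)\ge r\quad\text{for } z\in\cK,\ |y|>R .
\end{equation}
The second condition is empty when $R=\infty$. To such a triple we attach the weight
\[
\omega(y)=|y|^2\min(|y|,R)^{k-2}.
\]

\subsection{Main results}

We begin with the Cauchy problem.

\begin{proposition}\label{prop:cauchy}
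Assume (A1). For $\e\ge0$ and $n_0\in\mathcal M_+$, equation \eqref{fast} has a unique global mild solution, and $\rho\le\max(\rho(0),r/\kappa)$. For each $s$, the map $(\e,n_0)\mapsto\Phi^\e_sn_0$ is narrowly continuous. If $n_0$ has a finite moment of order $j$, this remains true at later times, and \eqref{fast} may be tested against any Borel function that is $O(1+|x|^j)$. For $\e=0$, a solution that starts in a closed convex set stays supported in it.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3).

(i) For every $\eta>0$ there are $K,\e_0>0$, depending only on $\eta,A,m,r,\kappa$, with the following property. For $0<\e\le\e_0$ there is a time $\tau_\e\in[0,\infty]$ such that
\begin{equation}\label{before}
\int_a^b\rho_\e(t)\,dt\le\eta(b-a)+K\e^2|\log\e|\qquad\text{for }0\le a<b<\tau_\e,
\end{equation}
while for all $t\ge\tau_\e$ we have $m(z_\e(t))\le r-1/K$ and
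\begin{gather}
\|q_\e-G_\e(\cdot-z_\e)\|+W_2\big(q_\e,G_\e(\cdot-z_\e)\big)+|\rho_\e-\rho_*(z_\e)|\le K\e^2,\label{after1}\\
\int_t^{t+1}|z_\e'+\nabla m(z_\e)|\le K\e^2.\label{after2}
\end{gather}

(ii) Every sequence $\e\to0$ has a subsequence for which there are $\tau\in[0,\infty]$ and a solution of $Z'=-\nabla m(Z)$ on $(\tau,\infty)$, with $m(Z)<r$, such that
\[
\rho_\e\to0\ \text{ in }L^1_{loc}([0,\tau)),\qquad n_\e(t)\to\rho_*(Z(t))\,\delta_{Z(t)}\ \text{ locally uniformly on }(\tau,\infty).
\]

(iii) Suppose that $n_{\e,0}\to n_0$ narrowly, with $n_0$ persistent, and let $x_*$ be given by Theorem \ref{thm:zero} below. If $\eta<\rho_*(x_*)$, then $\tau_\e=O(\e^2|\log\e|)$. Statement (ii) holds for the whole family, with $\tau=0$ and $Z(0)=x_*$.

(iv) If moreover $n_{\e,0}=n_0$ has compact support, then for every $T>0$ and $\e$ small,
\[
W_2\big(q_\e(t),G_\e(\cdot-Z(t))\big)+|\rho_\e(t)-\rho_*(Z(t))|\le K_T\e^2\qquad\text{for }K\e^2|\log\e|\le t\le T,
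\]
with constants depending on $n_0$. One can take $T=\infty$ if $Z$ converges to a nondegenerate local minimum of $m$.
\end{theorem}

The starting point $x_*$ is selected in an initial layer, which is governed by the equation without variance.

\begin{theorem}\label{thm:zero}
Assume (A1)--(A2), and let $\e=0$ and $n_0\in\mathcal M_+\setminus\{0\}$ have a finite second moment. Then either $\frac1S\int_0^S\rho\to0$ as $S\to\infty$, or there are $x_*$ with $m(x_*)<r$ and $c,C>0$ such that
\[
W_2\big(n(s)/\rho(s),\delta_{x_*}\big)+|\rho(s)-\rho_*(x_*)|\le Ce^{-cs}.
\]
The second case, persistence, occurs under each of the following conditions:
\begin{itemize}
\item[(a)] $m<r$ on the closed convex hull of the support of $n_0$;
\item[(b)] $d\le2$, the sublevel sets of $m$ are convex, and $n_0$ dominates a positive multiple of the Lebesgue measure near a zero of $m$.
\end{itemize}
\end{theorem}

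Condition (a) is the analogue of Assumption (H2) of \cite{GHM}. Thus their limit theorem holds for every initial measure supported in an interval $[-L,L]$ where $m<r$, with rate $\e^2$ and without convexity, provided (A2) holds. Condition (b) covers, for instance, $m(x)=x^2$ with any fixed Gaussian initial datum.

For concentrated data we need no condition at infinity.

\begin{theorem}\label{thm:local}
Assume (A1), let $(\cK,k,R)$ be admissible, and suppose that
\[
z_\e(0)\in\cK,\qquad \la\omega(\cdot-z_\e(0)),q_\e(0)\ra\le C_1\e^k,\qquad 1/C_1\le\rho_\e(0)\le C_1 .
\]
There are $c,K>0$ such that, for $\e$ small and as long as $z_\e$ stays in $\cK$,
\begin{gather}
\|q_\e-G_\e(\cdot-z_\e)\|+\e^{-2}W_2\big(q_\e,G_\e(\cdot-z_\e)\big)^2+|\rho_\e-\rho_*(z_\e)|\le K\big(\e^2+e^{-ct/\e^2}\big),\label{loc1}\\
\int_a^b|z_\e'+\nabla m(z_\e)|\,dt\le K\e^2(1+b-a).\label{loc2}
\end{gather}
\end{theorem}

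In the setting of \cite{GHM}, let $\bar Z_\e$ solve $\bar Z_\e'=-m'(\bar Z_\e)$ with $\bar Z_\e(0)=z_\e(0)$. Theorem \ref{thm:local} then gives, for all $t\ge0$,
\begin{equation}\label{cor}
W_2\big(q_\e(t),G_\e(\cdot-\bar Z_\e(t))\big)\le K\big(\e^2+\e e^{-ct/\e^2}\big),\qquad
|\rho_\e(t)-\rho_*(\bar Z_\e(t))|\le K\big(\e^2+e^{-ct/\e^2}\big).
\end{equation}

Section \ref{sec:sharp} shows that the order $\e^2$ is optimal for the shape, the mean and the mass. It also shows that the waiting time is unavoidable: every $\tau\in[0,\infty]$ occurs. We do not compute $\tau$ when the limit of the data is not persistent, since it is then not determined by that limit in general. Before $\tau$, we control $\rho_\e$ only in time average.

\subsection{State of the art}

The small variance regime was first treated rigorously by Calvez, Garnier and Patout \cite{CGP} for steady states and by Patout \cite{Patout} for the Cauchy problem, through a Hopf--Cole transform. Patout's expansion already has errors of order $\e^2$. It applies to data that are Gaussian up to a smooth controlled factor, under global conditions on $m$. The paper \cite{GHM} replaces this approach by differential inequalities on the moments, and Section \ref{sec:moments} follows its strategy. Raoul \cite{Raoul17,Raoul21} introduced the use of the Wasserstein contraction of $B_\e$, in a different scaling. We use instead the corresponding property of Zolotarev's metric \cite{Zolotarev}. In discrete time, convergence to equilibrium is known without a small parameter for quadratic or strongly convex selection \cite{CLP,CPS}.

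Hillairet and Mirrahimi \cite{HM} construct steady states that are Gaussian up to $O(\e^2)$ and prove their local stability. They also show that steady states whose mass is bounded below are concentrated, when $m$ has a single admissible extremum. They expect that non-concentrated steady states may exist for double wells. By \eqref{tailode} below, steady states with a finite second moment satisfy (A3) with a fixed $A$. Theorem \ref{thm:main}-(i) therefore shows that, under (A1)--(A2) and for $\e$ small, every such steady state with mass larger than $\eta$ is Gaussian up to $O(\e^2)$. Non-concentrated ones must have a vanishing mass as $\e\to0$.

The equation with $\e=0$ was studied by Frouvelle and Taing \cite{FT}. They prove that $\delta_x$ is locally stable when $m(x)<\inf m+r/2$, and they ask whether instability occurs above this threshold. For smooth $m$, Proposition \ref{prop:mom} applied to $m-\inf m$ gives stability up to $\inf m+r$, in $W_k$ with $k$ large. Theorem \ref{thm:zero} is a global counterpart of their result. We know of no earlier concentration result for \eqref{main} or \eqref{fast} with general data and general mortality.

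\subsection{Plan of the paper}

Section \ref{sec:moments} contains the moment estimates, and Section \ref{sec:gauss} the proof of Theorem \ref{thm:local}. Section \ref{sec:rigid}, the core of the paper, classifies the invariant measures for $\e=0$. Theorem \ref{thm:main}-(i)--(iii) and Theorem \ref{thm:zero} are proved in Section \ref{sec:global}, and Theorem \ref{thm:main}-(iv) in Section \ref{sec:layer}. Section \ref{sec:sharp} discusses optimality, and the appendix proves Proposition \ref{prop:cauchy}.

From now on we use the fast time $s$ unless $t$ is written, we drop the index $\e$ from $n,q,\rho,z$, and a dot means $d/ds$. The positive constants $c,C$ may change from line to line and never depend on $\e$ or on time. We often use the following fact. If $f\ge0$ and $\int_s^{s+1}f\le a+be^{-cs}$ for all $s$, then the convolution of $f$ with a decaying exponential is at most $C(a+be^{-c's})$.

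\section{Estimates on the moments of the phenotypic distribution}\label{sec:moments}

With $\bar m=\la m,q\ra$, we have
\begin{equation}\label{qeq}
\partial_sq=r\big(B_\e(q,q)-q\big)-(m-\bar m)q,\qquad \dot\rho=(r-\bar m-\kappa\rho)\rho .
\end{equation}
Fix an admissible triple. Let $X,X'$ have law $q(s)$ and $\xi$ have law $\Gamma_\e$, all independent. Set $Y=X-z$, $Y'=X'-z$ and
\[
V=\E|Y|^2,\qquad M=\E\,\omega(Y),\qquad D=\E[m(X)\omega(Y)].
\]
The dissipation $D$ will replace any growth assumption on $m$.

\begin{proposition}\label{prop:mom}
Assume (A1). There are $\sigma_0,c,C>0$ such that the following holds. Let $0\le\e\le\sigma\le\sigma_0$, $z(0)\in\cK$ and $M(0)\le\sigma^k$. Then, up to the exit time of $z$ from $\cK$ (at which integrals are truncated),
\begin{gather}
M(s)+\int_s^{s+1}D\le C(\e^k+\sigma^ke^{-cs}),\label{momM}\\
V(s)+\int_s^{s+1}\big(|\dot z|+|\bar m-m(z)|\big)\le C(\e^2+\sigma^2e^{-cs}),\label{momV}\\
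\Big|\frac1{\rho(s)}-\frac1{\rho_*(z(s))}\Big|\le C\Big(\e^2+\Big(1+\frac1{\rho(0)}\Big)e^{-cs}\Big).\label{momrho}
\end{gather}
\end{proposition}

\begin{proof}
We argue as long as $z\in\cK$ and $M\le\delta$, where $\delta\le1$ is a small constant. Separating $|Y|\le1$ from $|Y|>1$ gives $V\le M^{2/k}+M\le2M^{2/k}$.

\emph{Step 1: the mean and the variance.} We have
\[
\dot z=-\E[(m(X)-m(z))Y],\qquad \bar m-m(z)=\E[m(X)-m(z)-\nabla m(z)\cdot Y].
\]
Using Taylor's formula for $|Y|\le1$, and $|Y|^2\le\omega(Y)$ for $|Y|>1$, we get
\begin{equation}\label{zdot}
|\dot z|+|\bar m-m(z)|\le C(V+D).
\end{equation}
Next,
\begin{equation}\label{Veq}
\dot V=-\tfrac r2V+\tfrac{rd}2\e^2-\E[(m(X)-\bar m)|Y|^2].
\end{equation}
We have $(m(z)-m(X))|Y|^2\le\frac r8|Y|^2+C\omega(Y)$, by continuity for small $|Y|$ and because $m\ge0$ otherwise. Hence
\begin{equation}\label{Vineq}
\dot V\le-\tfrac{3r}8V+C\big(\e^2+M+V(V+D)\big).
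\end{equation}

\emph{Step 2: the high moment.} The weight $\omega$ is radial and increasing. It satisfies $|\nabla\omega|\le k\omega^{1-1/k}$ almost everywhere, and $\omega(\lambda y)\le\lambda^k\omega(y)$ for $\lambda\ge1$. In particular,
\[
\dot M\le r\,\E\,\omega\Big(\frac{Y+Y'}2+\xi\Big)-(r-\bar m)M-D+k|\dot z|M^{1-1/k}.
\]
By \eqref{adm} we can choose $\beta\in(\frac12,\frac35]$ such that $3a:=r-2r\beta^k-\max_\cK m>0$. Write $\beta=\frac12+2\theta$, and let $U\ge U'$ be the numbers $|Y|,|Y'|$ in decreasing order. If $\max(U',|\xi|)\le\theta U$, then $|\frac{Y+Y'}2+\xi|\le\beta U$. Otherwise this norm is at most $(1+1/\theta)\max(U',|\xi|)$. Therefore
\[
\omega\Big(\frac{Y+Y'}2+\xi\Big)\le\omega(\beta Y)+\omega(\beta Y')+C\omega(U')+C|\xi|^k .
\]
For $|Y|\le R$ we have $\omega(\beta Y)=\beta^k\omega(Y)$. For $|Y|>R$ we have $\omega(\beta Y)\le\beta^2\omega(Y)$ and $m(X)\ge r$. Since $2\beta^2\le\frac34$, this gives
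\[
2r\,\E\,\omega(\beta Y)\le2r\beta^kM+\tfrac34D.
\]
For any $\lambda>0$, independence and Chebyshev's inequality yield
\[
\E\,\omega(U')\le\lambda^kV^{k/2}+M\,\PP\big(|Y'|>\lambda\sqrt V\big)\le\lambda^kV^{k/2}+\lambda^{-2}M .
\]
Finally, by \eqref{zdot}, the terms $(\bar m-m(z))M$ and $k|\dot z|M^{1-1/k}$ are bounded by $CM^{1/k}(M+D)$. Taking $\lambda$ large and then $\delta$ small, we obtain
\begin{equation}\label{Mineq}
\dot M\le-aM-\tfrac18D+C(V^{k/2}+\e^k).
\end{equation}

\emph{Step 3: closing the estimates.} Add \eqref{Vineq} to $\Lambda$ times \eqref{Mineq}, with $\Lambda$ large enough to absorb $CM$ and $CVD$. Then decrease $\delta$ to absorb $V^2$ and $V^{k/2}$. We get
\[
\frac d{ds}(V+\Lambda M)\le-c(V+\Lambda M)+C\e^2,\qquad\text{so}\qquad V+\Lambda M\le C(\e^2+\sigma^2e^{-cs}).
\]
If $\sigma_0$ is small, $M$ never reaches $\delta$. Inserting the bound on $V$ in \eqref{Mineq} and integrating gives \eqref{momM}. Then \eqref{momV} follows from \eqref{zdot}.

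\emph{Step 4: the mass.} By \eqref{qeq}, the function $J=1/\rho-1/\rho_*(z)$ solves
\[
\dot J=-(r-\bar m)J+\frac{\bar m-m(z)}{\rho_*(z)}-\frac d{ds}\frac1{\rho_*(z)} .
\]
By \eqref{momV}, $\int_{s_1}^{s_2}(r-\bar m)\ge c(s_2-s_1)-1$ if $\sigma_0$ is small. The same estimate controls the last two terms, and \eqref{momrho} follows from Duhamel's formula.
\end{proof}

\section{Gaussian approximation; the proof of Theorem \ref{thm:local}}\label{sec:gauss}

Proposition \ref{prop:mom} applies with $\sigma=C\e$. Since $\rho$ is bounded, \eqref{momrho} gives the estimate on the mass in \eqref{loc1}. Set
\[
y=\frac{x-z}\e,\qquad \chi=\mathbf 1_{|x-z|\le1},\qquad g=G_\e(\cdot-z),\qquad h=q-g,\qquad P=1+\e^{-k}D .
\]
By \eqref{momM} and $k\ge6$,
\begin{equation}\label{bounds}
\int_s^{s+1}P\le C,\qquad \la\chi|y|^6,q+g\ra\le C,\qquad \la(1-\chi)(1+m)|y|^2,q\ra\le C\e^4P .
\end{equation}
The Cauchy--Schwarz inequality then gives
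\begin{equation}\label{CS}
\la\chi(1+|y|)^3,|h|\ra\le C\|h\|^{1/2}.
\end{equation}

\subsection{A contracting norm}

For a signed measure $\mu$ with zero mass and zero first moment, define
\[
\zeta(\mu)=\sup\{\la\phi,\mu\ra:\ \nabla\phi\text{ is }\e^{-2}\text{-Lipschitz}\}\le\tfrac12\la|y|^2,|\mu|\ra .
\]
We have $\la\phi,B_\e(q+g,h)\ra=\la\tilde\phi,h\ra$, where $\tilde\phi(x)=\int(\phi*\Gamma_\e)(\frac{x+x'}2)\,(q+g)(dx')$. The Lipschitz constant of $\nabla\tilde\phi$ is at most half that of $\nabla\phi$. It is also at most $C_0\e^{-2}\|\phi\|_\infty$, with $C_0$ depending only on $d$. Thus the norm $\mathcal N=\zeta+\|\cdot\|/(4C_0)$ satisfies
\begin{equation}\label{contr}
\mathcal N\big(B_\e(q+g,h)\big)\le\tfrac34\zeta(h)\le\tfrac34\cH,\qquad\text{where }\cH:=\mathcal N(h)\le C .
\end{equation}

This norm controls $W_2$:
\begin{equation}\label{W2}
W_2(q,g)^2\le4\e^2\zeta(h).
\end{equation}
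This inequality is known (see \cite{Rio} for $d=1$, and \cite{BB}), and we recall a proof. An optimal plan is supported in the subdifferential of a convex function $\Psi$. The Moreau envelope $\Psi_1(w)=\min_x\{\Psi(x)+\frac12|x-w|^2\}$ satisfies $0\le D^2\Psi_1\le I$, and $\nabla\Psi_1(x+x')=x'$ whenever $x'\in\partial\Psi(x)$. So $f(w)=\Psi_1(2w)-|w|^2$ has a $2$-Lipschitz gradient, and $\nabla f(\frac{x+x'}2)=x'-x$ on the support of the plan. A Taylor expansion at the midpoint gives $f(x')-f(x)\ge\frac12|x'-x|^2$. Integrating against the plan yields \eqref{W2}.

\subsection{Time evolution of the mean}

Let $E=\dot z+\e^2\nabla m(z)$. We expand $m$ to second order where $\chi=1$ and use \eqref{bounds} elsewhere:
\[
\dot z=-\e^2\la(\nabla m(z)\cdot y)\,y,q\ra-\tfrac{\e^3}2\la\chi\,D^2m(z)(y,y)\,y,q\ra+O(\e^4P).
\]
The second bracket vanishes when $q$ is replaced by $g$, by parity. With \eqref{CS} we deduce
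\begin{equation}\label{zfine}
\dot z=-\e^2\la(\nabla m(z)\cdot y)\,y,q\ra+O\big(\e^3\cH^{1/2}+\e^4P\big).
\end{equation}
Since $|\la y\otimes y,q\ra-I|\le C\zeta(h)$, it follows that
\begin{equation}\label{Ebound}
|E|\le C(\e^2\cH+\e^4P).
\end{equation}

\subsection{Time evolution of the shape}

Because $B_\e(g,g)=g$,
\begin{equation}\label{heq}
\partial_sh=rB_\e(q+g,h)-rh+\cS,\qquad \cS=-(m-\bar m)q-\e^{-1}(\dot z\cdot y)g .
\end{equation}
The source $\cS$ has zero mass and zero first moment, like the other terms. Write $m-\bar m=\e\chi\nabla m(z)\cdot y+m_2$. By \eqref{zdot},
\[
|m_2|\le C\e^2\chi|y|^2+(1-\chi)(m+r)+C\e^2P,
\]
so that $\la(1+|y|^2)|m_2|,q\ra\le C\e^2P$. At first order, selection only translates a Gaussian. This is visible in the identity
\begin{equation}\label{Sdec}
\cS=-\e\chi(\nabla m(z)\cdot y)h+\e(1-\chi)(\nabla m(z)\cdot y)g-m_2q-\e^{-1}(E\cdot y)g .
\end{equation}
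From \eqref{CS}, \eqref{Ebound} and $\cH\le C$ we obtain
\begin{equation}\label{Sbound}
\la1+|y|^2,|\cS|\ra\le C\big(\e\cH^{1/2}+\e^2P\big).
\end{equation}
Hence $\mathcal N(\cS)\le\frac r8\cH+C\e^2P$. Duhamel's formula for \eqref{heq}, together with \eqref{contr}, gives
\[
e^{rs}\cH(s)\le\cH(0)+\int_0^se^{rs'}\Big(\frac{7r}8\cH+C\e^2P\Big)ds'.
\]
By Gronwall's lemma and \eqref{bounds},
\begin{equation}\label{Hbound}
\cH(s)\le C(\e^2+e^{-rs/8}).
\end{equation}
With \eqref{W2}, this completes the proof of \eqref{loc1}. Integrating \eqref{Ebound} proves \eqref{loc2}. \qed

\medskip
To obtain \eqref{cor}, recall that in \cite{GHM} one has $m'(0)=0$, $m''\ge A_0>0$ on $(-L,L)$ and $z_\e(0)\in(-L,L)$. Their conditions on $k_0$ make $([-L,L],2k_0,\infty)$ admissible. Enlarge the interval slightly to a set $\cK$ on which $m''\ge A_0/2$, keeping admissibility. While $z_\e\in\cK$,
\[
\frac d{dt}|z_\e-\bar Z_\e|\le-\frac{A_0}2|z_\e-\bar Z_\e|+|z_\e'+m'(z_\e)| .
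\]
By \eqref{loc2}, $|z_\e-\bar Z_\e|\le C\e^2$. Since $\bar Z_\e$ stays in $[-L,L]$, the mean never leaves $\cK$, and \eqref{cor} follows from \eqref{loc1}.

\section{Invariant measures of the equation without variance}\label{sec:rigid}

We now assume (A1)--(A3), and set $\rho_M=\max(A,r/\kappa)$. Fix $R_0\ge1$ and $a_0>0$ such that $m\ge r+a_0$ for $|x|\ge R_0$.

The function $\varphi(x)=(|x|-R_0)_+^2$ is convex and has a $2$-Lipschitz gradient. Hence $\la\varphi,T_\e[n]\ra\le\la\varphi,n\ra+\frac d2\e^2\rho$, and
\begin{equation}\label{tailode}
\frac d{ds}\la\varphi,n\ra\le-a_0\la\varphi,n\ra+\frac{rd}2\e^2\rho,\qquad\text{so}\qquad\la\varphi,n(s)\ra\le\la\varphi,n(0)\ra e^{-a_0s}+C\e^2 .
\end{equation}
For $\e\le1$, all solutions therefore stay in a compact set $\mathcal X\subset\mathcal M_+$, on which the mass is at most $\rho_M$ and the second moment is bounded.

Let $\mathcal X_0$ be the compact set of measures supported in $\bar B_{R_0}$ with mass at most $\rho_M$. It is preserved by $\Phi^0$. It contains the compact set of equilibria
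\[
\mathcal E=\{0\}\cup\{\rho_*(x)\delta_x:\ m(x)<r\}.
\]

\begin{proposition}\label{prop:rigid}
Every Borel probability measure $\PP$ on $\mathcal X_0$ that is invariant under $\Phi^0$ is carried by $\mathcal E$.
\end{proposition}

The idea is to look at an extreme trait. Individuals near it are born only when both parents are near it, so this trait must carry an atom. The atom reproduces only with itself. Its neighbors also reproduce with the atom, and they do so at twice the per capita rate. The two groups cannot both be stationary.

\begin{proof}
By ergodic decomposition we may assume that $\PP$ is ergodic. We write $\E$ for the expectation under $\PP$, and we use the following principle.

\smallskip
($\ast$) \emph{Let $F$ and $f$ be Borel functions on $\mathcal X_0$, with $0<F<\infty$ almost surely and $f$ bounded. If $\dot F\le fF$ along almost every trajectory, then $\E f\ge0$. If $\dot F\ge fF$, then $\E f\le0$.}
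\smallskip

Indeed, otherwise Birkhoff's theorem would give $F(\Phi^0_sn)\to0$, respectively $F(\Phi^0_sn)\to\infty$, almost surely. This is impossible, since the law of $F(\Phi_s^0n)$ does not depend on $s$.

\emph{Step 1: the support is deterministic and convex.} On $\mathcal X_0$ we have $\Phi^0_sn\ge e^{-Cs}n$. So for each Borel set $O$, the event $\{n(O)>0\}$ is forward invariant and has probability $0$ or $1$. Applying this to a countable basis of open sets, we find a compact set $\mathcal C$ which is the support of $n$ almost surely. The support of $\Phi^0_1n$ contains the midpoint of any two points of the support of $n$. Hence $\mathcal C$ is convex, and almost every trajectory has support $\mathcal C$ at all times.

If $\mathcal C$ is empty, then $n=0$. If $\mathcal C=\{x\}$, then $\rho$ is a positive stationary process that solves the logistic equation $\dot\rho=\kappa(\rho_*(x)-\rho)\rho$, so $\rho=\rho_*(x)>0$. In both cases we are done. Assume from now on that $\mathcal C$ has at least two points. Note that $\E\rho>0$.

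\emph{Step 2: an extreme trait carries an atom.} Let $b$ be a point of $\mathcal C$ of maximal norm, and let $u(x)=b\cdot(b-x)$. This function is affine, and $u(x)\ge\frac12|x-b|^2$ on $\mathcal C$. For $\theta>0$ set
\[
F_\theta=n(\{u<\theta\}),\qquad p=n(\{b\}),\qquad Q_\theta=n(\{0<u<\theta\}).
\]
The two open sets meet $\mathcal C$, the second one by convexity. So $F_\theta>0$ and $Q_\theta>0$ almost surely.

If the midpoint of two points of $\mathcal C$ lies in $\{u<\theta\}$, then one of them lies in $\{u<\theta\}$ and the other in $\{u<2\theta\}$. Since $m\ge0$, it follows that
\[
\dot F_\theta\le\Big(2r\frac{F_{2\theta}}\rho-\kappa\rho\Big)F_\theta .
\]
By ($\ast$), $2r\,\E[F_{2\theta}/\rho]\ge\kappa\,\E\rho$. Letting $\theta\to0$, dominated convergence gives
\[
\pi:=\E[p/\rho]\ge\frac{\kappa\,\E\rho}{2r}>0 .
\]
By the zero--one law of Step 1, $p>0$ almost surely.

\emph{Step 3: the neighbors grow faster than the atom.} The point $b$ is extreme in $\mathcal C$, so $\dot p=(rp/\rho-m(b)-\kappa\rho)p$. Both parts of ($\ast$) apply and give
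\begin{equation}\label{atom}
r\pi=m(b)+\kappa\,\E\rho .
\end{equation}
On the other hand, the midpoint of $b$ and a point of $\{0<u<\theta\}$ lies in $\{0<u<\theta\}$. The parents can be taken in either order, so
\[
\dot Q_\theta\ge\Big(2r\frac p\rho-\max_{\mathcal C\cap\{u\le\theta\}}m-\kappa\rho\Big)Q_\theta .
\]
Apply ($\ast$) and let $\theta\to0$. The sets $\mathcal C\cap\{u\le\theta\}$ shrink to $b$, so $2r\pi\le m(b)+\kappa\,\E\rho$. With \eqref{atom} this gives $2\pi\le\pi$, which contradicts $\pi>0$.
\end{proof}

We now transfer this to small $\e$. Let $\Theta(n)$ be the bounded Lipschitz distance from $n$ to $\mathcal E$. It is continuous, and $\Theta\le\rho_M$ on $\mathcal X$.

\begin{proposition}\label{prop:aver}
For every $\theta>0$ there are $\e_1,C>0$ such that every solution with $0\le\e\le\e_1$ and data satisfying (A3) obeys
\[
\int_a^b\Theta(n(s))\,ds\le\theta(b-a)+C\qquad\text{for all }0\le a<b.
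\]
\end{proposition}

\begin{proof}
We use the Krylov--Bogolyubov argument. If the statement fails, there are $\e_j\to0$, solutions $n_j$, and intervals $I_j$ with $|I_j|\to\infty$, on which the average of $\Theta(n_j)$ exceeds $\theta$. Let $\PP_j$ be the law of $n_j(s)$ when $s$ is uniform in $I_j$. Along a subsequence, $\PP_j$ converges to a probability measure $\PP$ on $\mathcal X$, and $\int\Theta\,d\PP\ge\theta$.

By \eqref{tailode}, $\int\la\varphi,n\ra\,d\PP_j\to0$. Since $n\mapsto\la\varphi,n\ra$ is lower semicontinuous, $\PP$ is carried by $\mathcal X_0$.

Let $F$ be bounded and continuous on $\mathcal M_+$, and fix $s\ge0$. Then
\[
\Big|\int\big(F\circ\Phi^{\e_j}_s-F\big)\,d\PP_j\Big|\le\frac{2s\|F\|_\infty}{|I_j|}\to0 .
\]
By Proposition \ref{prop:cauchy} and compactness, $F\circ\Phi_s^{\e_j}\to F\circ\Phi^0_s$ uniformly on $\mathcal X$. So $\PP$ is invariant under $\Phi^0$. Proposition \ref{prop:rigid} gives $\int\Theta\,d\PP=0$, a contradiction.
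\end{proof}

\section{Arbitrary initial data; the proofs of Theorem \ref{thm:main}-(i)--(iii) and Theorem \ref{thm:zero}}\label{sec:global}

\subsection{The entrance time}

Fix $\eta>0$. By Sard's theorem, $m$ has a regular value $\ell\in(r-\kappa\eta/2,r)$. The set $\cK=\{m\le\ell\}$ is compact, so there is $c_0>0$ such that
\[
\ell-2c_0>r-\kappa\eta/2,\qquad |\nabla m|\ge c_0\ \text{ on }\{\ell-c_0\le m\le\ell\}.
\]
With $R=2R_0$ and $k$ large, the triple $(\cK,k,R)$ is admissible. Let $\sigma\le\sigma_0$ be a small constant, chosen below independently of $\e$. Let $s_0\in[0,\infty]$ be the first time at which
\begin{equation}\label{trigger}
\rho\ge\eta/2,\qquad m(z)\le\ell-2c_0,\qquad M\le\sigma^k .
\end{equation}
We claim that there are $\delta,S_0>0$ such that, for all small $\e\ge0$,
\begin{equation}\label{claim}
s\ge S_0,\quad \Theta(n(s))<\delta,\quad\rho(s)\ge\eta/2\quad\Longrightarrow\quad\text{\eqref{trigger} holds at time }s .
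\end{equation}
If not, \eqref{tailode} provides measures $n_j$ that violate \eqref{trigger} and satisfy $\rho_j\ge\eta/2$, $\Theta(n_j)\to0$ and $\la\varphi,n_j\ra\to0$. A subsequence converges to some $\rho_*(x)\delta_x$ with $m(x)\le r-\kappa\eta/2$. Since $\la\varphi,n_j\ra\to0$, the first and second moments converge too. Thus $z_j\to x$ and $M_j\le R^{k-2}V_j\to0$, so \eqref{trigger} holds for large $j$. This proves \eqref{claim}.

For $S_0\le s<s_0$, \eqref{claim} gives $\rho\le\eta/2+\rho_M\Theta(n)/\delta$. By Proposition \ref{prop:aver}, for all small $\e\ge0$,
\begin{equation}\label{small}
\int_a^b\rho\,ds\le\eta(b-a)+C\qquad\text{for }0\le a<b\le s_0,\ b<\infty .
\end{equation}

If $s_0<\infty$, we apply Proposition \ref{prop:mom} from time $s_0$. As long as $z\in\cK$, it gives
\begin{equation}\label{drift}
|z(s')-z(s)|\le C\big(\sigma^2e^{-c(s-s_0)}+\e^2(1+s'-s)\big),\qquad s_0\le s\le s'.
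\end{equation}
We fix $\sigma$ so small that a displacement of $2C\sigma^2$ from a point of $\cK$ changes $m$ by less than $c_0$.

\subsection{The proof of Theorem \ref{thm:main}-(i)--(iii)}

\emph{Part (i).} If $s_0=\infty$, we take $\tau_\e=\infty$ and use \eqref{small}. Otherwise let $s_1=s_0+K_1|\log\e|$, with $K_1$ large. By \eqref{drift}, $m(z)<\ell-c_0$ on $[s_0,s_1]$ for small $\e$. By \eqref{momM} and \eqref{momrho}, $M(s_1)\le C\e^k$ and $\rho(s_1)\ge c$. So Theorem \ref{thm:local} applies from time $s_1$.

The mean never reaches the level $\{m=\ell\}$. Otherwise there would be an interval $[a,b]$ of slow time on which $m(z_\e)$ goes from $\ell-c_0$ to $\ell$ while staying between these values. Then \eqref{loc2} would give
\[
c_0=\int_a^b\nabla m(z_\e)\cdot z_\e'\,dt\le-c_0^2(b-a)+C\e^2(1+b-a),
\]
which is false for small $\e$. Hence \eqref{loc1} and \eqref{loc2} hold at all later times. We take $\tau_\e=\e^2(s_1+K_2|\log\e|)$, with $K_2$ so large that the exponential in \eqref{loc1} is at most $\e^2$ from then on. This gives \eqref{after1} and \eqref{after2}. Estimate \eqref{before} follows from \eqref{small} and $\rho\le\rho_M$.

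\emph{Part (ii).} Let $\tau^j_\e$ be the time given by (i) for $\eta=1/j$. After a diagonal extraction, $\tau^j_\e\to\tau^j\in[0,\infty]$ for every $j$. Set $\tau=\inf_j\tau^j$.

For $b<\tau$, \eqref{before} gives $\limsup\int_0^b\rho_\e\le b/j$ for every $j$, so $\int_0^b\rho_\e\to0$. For $a>\tau$, some $\tau^j$ is smaller than $a$. Then \eqref{after1} and \eqref{after2} hold on $[a,\infty)$ for small $\e$, and $z_\e$ stays there in a compact subset of $\{m<r\}$. We extract again so that $z_\e(a_l)$ converges for a sequence $a_l\downarrow\tau$. By \eqref{after2} and Gronwall's lemma, $z_\e$ converges locally uniformly on $(\tau,\infty)$ to a solution $Z$ of the gradient flow. Then \eqref{after1} gives the limit of $n_\e$.

\emph{Part (iii).} We use Theorem \ref{thm:zero}, which is proved below independently. It gives $S\ge S_0$ such that $\Theta(\Phi^0_Sn_0)<\delta$ and $\Phi^0_Sn_0$ has mass larger than $\eta/2$. By Proposition \ref{prop:cauchy}, the same is true of $\Phi^\e_Sn_{\e,0}$ for small $\e$. By \eqref{claim}, $s_0\le S$, and so $\tau_\e=O(\e^2|\log\e|)$.

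For fixed $s\ge S$, \eqref{drift} gives $|z_\e(\tau_\e)-z(s)|\le C(e^{-c(s-S)}+\e^2|\log\e|)$. As $\e\to0$, $z(s)$ converges to the mean trait of $\Phi^0_sn_0$, because second moments are bounded. Letting then $s\to\infty$, we get $z_\e(\tau_\e)\to x_*$. We conclude with \eqref{after1}, \eqref{after2} and Gronwall's lemma. \qed

\subsection{The proof of Theorem \ref{thm:zero}}

Let $\e=0$. If $s_0=\infty$ for every $\eta$, then \eqref{small} gives $\frac1S\int_0^S\rho\to0$. If $s_0<\infty$ for some $\eta$, then \eqref{drift} shows that $z$ never leaves $\cK$ and converges exponentially to some $x_*\in\cK$. Estimates \eqref{momV} and \eqref{momrho} give the second alternative.

Under (a), the convex hull is compact by (A2), and it contains the support of the solution. So $\bar m\le r-c$, and $\liminf\rho>0$ by \eqref{qeq}.

Assume (b). The measure $N=n\exp(\kappa\int_0^s\rho)$ solves $\partial_sN=rT_0[N]-mN$, and $N(s)\ge e^{-sm}n_0$. For $0\le\theta<r$, let $\Omega_\theta=\{m<r-\theta\}$, a nonempty bounded open convex set, and let
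\[
\psi_\theta(x)=\min_{|\nu|=1}\ \sup_{x'\in\Omega_\theta}\nu\cdot(x'-x).
\]
This function is concave and bounded above. It is positive in $\Omega_\theta$ and nonpositive outside, so $(r-\theta-m)\psi_\theta\ge0$. Moreover $\psi_\theta\to\psi_0$ uniformly as $\theta\to0$. By concavity,
\begin{equation}\label{conc}
\frac d{ds}\la\psi_\theta,N\ra\ge\la(r-m)\psi_\theta,N\ra\ge\theta\la\psi_\theta,N\ra .
\end{equation}
For $\theta=0$, the first inequality gives
\[
\lim_{s\to\infty}\la\psi_0,N(s)\ra\ge\la\psi_0,n_0\ra+\int\frac{(r-m)\psi_0}m\,dn_0=+\infty .
\]
Here we used that $m(x)\le C|x-x_0|^2$ near a zero $x_0$ of $m$, and that $d\le2$. So $\la\psi_\theta,N(s)\ra>0$ for some $s$ and some $\theta>0$. By \eqref{conc}, $\|N(s)\|\ge ce^{\theta s}$ for large $s$. Since $\|N\|\le\rho_M\exp(\kappa\int_0^s\rho)$, the datum is persistent. \qed

\section{The initial layer; the proof of Theorem \ref{thm:main}-(iv)}\label{sec:layer}

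Translate so that $x_*=0$, and enlarge $R_0$ so that $B_{R_0}$ contains the support of $n_0$. Let $q^0$ be the normalized solution for $\e=0$, and $z^0$ its mean. Let $s_*=K|\log\e|$, with $K$ so large that $t_*=\e^2s_*\ge\tau_\e$ and $|z^0(s_*)|\le\e^2$. We will show that
\begin{equation}\label{goal}
z(s_*)=-t_*\nabla m(0)+O(\e^2)=Z(t_*)+O(\e^2).
\end{equation}
This is enough. Indeed, \eqref{after2} and Gronwall's lemma then give $|z_\e-Z|\le K_T\e^2$ on $[t_*,T]$, and \eqref{after1} concludes. If $Z$ converges to a nondegenerate minimum, take $T$ such that $Z$ stays after $T$ well inside a ball where $m$ is uniformly convex. The argument used for \eqref{cor} then extends the bound to $[T,\infty)$.

\emph{Step 1: truncation of $m$.} By the proof of (iii) and Proposition \ref{prop:mom}, we have $\rho\ge c$ and $V\le C(\e^2+e^{-cs})$ at all times. By \eqref{tailode}, $\la\varphi,n\ra\le C\e^2$. The function $\varphi^2$ is convex, with $|D^2(\varphi^2)|\le C\varphi$. Hence
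\[
\frac d{ds}\la\varphi^2,n\ra\le-\la(m-r)\varphi^2,n\ra+C\e^4,\qquad\text{and so}\qquad\int_s^{s+1}\la m\varphi^2,q\ra\le C\e^4 .
\]
Let $\tilde m\ge0$ be smooth, equal to $m$ on $B_{R_0+1}$ and to $r$ outside $B_{R_1}$, where $R_1=R_0+2$. In this section $h$ denotes $q-q^0$. It has zero mass, vanishes initially, and solves
\begin{equation}\label{diff}
\partial_sh=rB_0(q+q^0,h)-\big(r+\tilde m-\la\tilde m,q^0\ra\big)h+\la\tilde m,h\ra q+r(B_\e-B_0)(q,q)+\mathcal R .
\end{equation}
Here $\mathcal R=-(m-\tilde m)q+\la m-\tilde m,q\ra q$. The quantity $\varrho=\la1+|x|^2,|\mathcal R|\ra$ satisfies $\int_s^{s+1}\varrho\le C\e^4$.

Set $\gamma=r-m(0)>0$ and $w(x)=\exp(\lambda\min(|x|,R_1))$, with $\lambda\ge1$ chosen below. Define
\begin{gather*}
u=|\la x,h\ra|,\qquad v=\sup\{\la\phi,h\ra:\ \phi\in C^2,\ \phi(0)=0,\ \nabla\phi(0)=0,\ |D^2\phi|\le w\},\\
U=u+v,\qquad \alpha=\la|x|^2,q+q^0\ra^{1/2}.
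\end{gather*}
For every $\phi\in C^2$ we have $|\la\phi,h\ra|\le|\nabla\phi(0)|\,u+\|D^2\phi/w\|_\infty\,v$. Moreover $\alpha$ is bounded, and
\begin{equation}\label{alpha}
\alpha\le C(e^{-cs}+\e+u),\qquad|\la\tilde m,q^0\ra-m(0)|\le C\alpha,\qquad|\la\tilde m,h\ra|\le CU .
\end{equation}

\emph{Step 2: decay of $v$.} Let $\phi$ be as in the definition of $v$. Set $\tilde\phi(x)=\int\phi(\frac{x+x'}2)\,(q+q^0)(dx')$ and $\Lambda=\gamma+\max\tilde m$. By \eqref{diff} and \eqref{alpha},
\[
\la\phi,\partial_sh+\Lambda h\ra=\la r\tilde\phi+(\Lambda-\gamma-\tilde m)\phi,h\ra+O(\alpha U+\e^2+\varrho).
\]
The test function on the right has gradient $O(\alpha)$ at $0$. On $B_{R_1}$ we have $|\phi|,|\nabla\phi|\le w/\lambda$. So its Hessian is bounded by
\[
\tfrac r2w(x/2)+(\Lambda-\gamma-\tilde m(x))\,w(x)+C_2w(x)/\lambda+C\alpha,
\]
with $C_2$ independent of $\lambda$.

For large $\lambda$ we have $\frac r2w(x/2)\le(\frac34\gamma+\tilde m(x))\,w(x)$ everywhere. This is clear where $\gamma+\tilde m\ge\frac34r$. The remaining points lie in an annulus $\theta\le|x|\le R_1$ with $\theta>0$, where $w(x/2)\le e^{-\lambda\theta/2}w(x)$. Taking also $C_2/\lambda\le\gamma/8$, we bound the Hessian by $(\Lambda-\gamma/8+C\alpha)w$. Duhamel's formula and Gronwall's lemma give
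\begin{equation}\label{vbound}
v(s)\le C\e^2+C\int_0^s\alpha U .
\end{equation}

\emph{Step 3: the neutral mode.} Define the vector field
\[
\psi(x)=x\prod_{j\ge0}\frac r{\gamma+\tilde m(2^{-j}x)} .
\]
Since $\gamma+\tilde m(0)=r$, the product converges locally uniformly with all its derivatives. We have
\[
2r\psi(x/2)=(\gamma+\tilde m(x))\psi(x),\qquad D\psi(0)=I,\qquad\Delta\psi(0)=-\tfrac4r\nabla m(0).
\]
For $|x|\ge R_1$ the first identity reads $\psi(x)=\frac{2r}{\gamma+r}\psi(x/2)$. So the derivatives of $\psi$ of orders $1$ to $3$ are bounded.

Define $\tilde\psi$ from $\psi$ as in Step 2. The function $\tilde\psi(x)-2\psi(x/2)$ has gradient and Hessian $O(\alpha)$. Also,
\[
r\la\psi,(B_\e-B_0)(q,q)\ra=\tfrac{r\e^2}4\Delta\psi(0)+O(\e^2\alpha+\e^3).
\]
Testing \eqref{diff} against $\psi$, we find
\begin{equation}\label{neutral}
\frac d{ds}\la\psi,h\ra=-\e^2\nabla m(0)+O\big(\alpha(U+\e^2)+\e^3+\varrho\big),\qquad|\la\psi,h\ra-\la x,h\ra|\le Cv .
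\end{equation}

\emph{Step 4: conclusion.} From \eqref{vbound} and \eqref{neutral}, $U(s)\le C\e^2(1+s)+C\int_0^s\alpha U$. As long as $u\le\e$ and $s\le s_*$, \eqref{alpha} gives $\int_0^s\alpha\le C$, and Gronwall's lemma gives $U\le C\e^2(1+s)$. For small $\e$ this is less than $\e$, so the bound holds on all of $[0,s_*]$. Then $\int_0^{s_*}\alpha(U+\e^2)\le C\e^2$. By \eqref{vbound}, $v(s_*)\le C\e^2$. Integrating \eqref{neutral} now yields \eqref{goal}. \qed

\section{Optimality of the results}\label{sec:sharp}

In the first three paragraphs we use the setting and notation of Section \ref{sec:gauss}.

\paragraph{The shape.} Let $s\ge K|\log\e|$, so that $\cH\le C\e^2$ by \eqref{Hbound}. H\"older's inequality gives $\la\chi|y|^j,|h|\ra\le C\|h\|^{1-j/6}$ for $j=1,2$. Expanding $m$ to second order in \eqref{Sdec}, we get
\[
\Big\|\cS+\frac{\e^2}2\big(D^2m(z)(y,y)-\Delta m(z)\big)g\Big\|\le C\e^{5/2}P .
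\]
Test \eqref{heq} on $[s,s+1]$ against $\cos(\nu\cdot(x-z(s))/\e)$, with $|\nu|=1$. On this interval $z$ moves by $O(\e^2)$. So the source contributes $\frac12e^{-1/2}\e^2D^2m(z(s))(\nu,\nu)+O(\e^{5/2})$. All other terms are bounded by $C\sup_{[s,s+1]}\|h\|$. Therefore
\[
\sup_{[s,s+1]}\|q-G_\e(\cdot-z)\|\ge c\e^2|D^2m(z(s))|-C\e^{5/2}.
\]
The total variation estimate is thus sharp wherever $D^2m\ne0$.

\paragraph{The mean.} In the setting of \eqref{cor}, let $q_\e(0)$ be Gaussian with mean $x_0\neq0$ and variance $2\e^2$. By \eqref{zfine}, \eqref{Veq} and \eqref{Sbound},
\[
\dot z=-m'(z)V+O(\e^3\cH^{1/2}+\e^4P),\qquad\dot V=-\tfrac r2(V-\e^2)+O(\e^3\cH^{1/2}+\e^4P).
\]
We also have $|V-\e^2|\le C\e^2\cH$ and $|z_\e-\bar Z_\e|\le C\e^2$. Integrating and using \eqref{Hbound}, we obtain, for fixed $t\in(0,1]$ and small $\e$,
\[
z_\e(t)-\bar Z_\e(t)=-\tfrac2rm'(x_0)\,\e^2+O(\e^3+\e^2t).
\]
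The distance $W_1$ dominates the difference of the means. So at a small fixed time $t$, the distance in \eqref{cor} is at least $c\e^2$, even with $W_1$ in place of $W_2$.

\paragraph{The mass.} Take $d=1$, $m(x)=x^2$ and $n_{\e,0}=G_\e$. Then $z\equiv0$ and $\bar m=V=\e^2+O(\e^2\cH)$. By \eqref{qeq}, $\rho_\e(t)-\rho_*(0)\sim-\e^2/\kappa$ for each $t>0$.

\paragraph{The waiting time.} Let $m$ and $n_{\e,0}$ be even, with $m(0)\ge r$. Then $z_\e\equiv0$, so Theorem \ref{thm:main} forces $\tau=\infty$. The population collapses in time average, even when it starts as $\delta_{-1}+\delta_1$ with $m(\pm1)=0$.

Next, let $m(x)=x^2$ and $n_{\e,0}=e^{-a/\e^2}G_\e$ with $a>0$. The distribution $q_\e$ does not depend on the initial mass, so $\bar m=O(\e^2)$ as above. Solving the logistic equation in \eqref{qeq} gives $\tau=a/r$. All these data converge to $0$, which shows that $\tau$ is not determined by their limit.

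\appendix
\section{The Cauchy problem; the proof of Proposition \ref{prop:cauchy}}

We use the fixed point argument that Frouvelle and Taing \cite{FT} give for $\e=0$. Since $T_\e$ is homogeneous of degree one, \eqref{fast} is equivalent to
\begin{equation}\label{mild}
n=\frac N{1+\kappa\int_0^s\|N\|},\qquad N(s)=e^{-sm}n_0+r\int_0^se^{-(s-s')m}\,T_\e[N(s')]\,ds' .
\end{equation}
A mild solution is a solution of \eqref{mild} with values in $\mathcal M_+$ that is continuous in total variation.

For $n=\rho q$ and $n'=\rho'q'$, we have $T_\e[n]-T_\e[n']=B_\e(n-n',q)+B_\e(n',q-q')$ and $\rho'\|q-q'\|\le2\|n-n'\|$. So $T_\e$ is $3$-Lipschitz on $\mathcal M_+$ in total variation. As $m\ge0$, the Picard iterates for $N$ converge to a unique solution. The convergence is uniform in $\e$, and uniform for bounded $s$ and bounded $\|n_0\|$.

The map $(\e,n)\mapsto T_\e[n]$ is narrowly continuous, and $e^{-sm}$ is bounded and continuous. So each iterate depends continuously on $(\e,n_0)$, and so does the limit. For $\e=0$, the iterates remain supported in any closed convex set that contains the support of $n_0$.

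Finally, $\la1+|x|^j,T_\e[n]\ra\le C_j\la1+|x|^j,n\ra$ for bounded $\e$, so moments propagate. For a Borel function $\phi$ with $0\le\phi\le C(1+|x|^j)$, Tonelli's theorem applied to \eqref{mild} gives
\[
\la\phi,N(s)\ra+\int_0^s\la m\phi,N\ra=\la\phi,n_0\ra+r\int_0^s\la\phi,T_\e[N]\ra .
\]
In particular $\la m\phi,N\ra$ is locally integrable in time, and the equation may be tested against $\phi$. Taking $\phi=1$ gives $\dot\rho\le(r-\kappa\rho)\rho$, hence the bound on $\rho$. \qed

\end{document}
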